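\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{booktabs}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Infinite series of orbifold Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the infinite series of quasismooth Fano weighted complete intersections in every dimension, index and codimension. Apart from hypersurfaces of the form $x_1x_2=g$, each dimension and index has finitely many series. Each is an arithmetic progression in the direction of a Calabi--Yau weight system, and the degrees of the sporadic cases are bounded by an explicit linear function of the index. In index one and dimension at least three we list all the series: besides the hypersurfaces of Johnson and Koll\'ar there is one construction in codimension two, and nothing in higher codimension. We also determine the possible series of fourfold hypersurfaces of index two.
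\end{abstract}
\maketitle

\section{Introduction}
Let $X=X_{d_1,\dots,d_c}\subset\P(a_1,\dots,a_s)$ be cut out by general forms $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c$, where $c\ge1$. We call the vector of positive integers
\[
v=(a_1,\dots,a_s;d_1,\dots,d_c)
\]
the \emph{type} of $X$. It is \emph{quasismooth} if $df_1,\dots,df_c$ are linearly independent at every common zero of the $f_j$ in $\C^s\setminus\{0\}$. It is \emph{nondegenerate} if no $d_j$ equals any $a_i$, and \emph{well-formed} if the points of $X$ with nontrivial stabiliser have codimension at least two. A type with all three properties is \emph{good}. In that case $X$ is an orbifold of dimension $n=s-c-1$ with $\omega_X=\cO_X(-I)$, where $I=\sum a_i-\sum d_j$ is the \emph{index}; see~\cite{IF}. We impose no other condition on the singularities, and the ground field is $\C$.

For fixed $n$ and fixed $I\le0$ there are finitely many good types, by Johnson--Koll\'ar~\cite{JK2} for hypersurfaces and by Chen~\cite{Chen} in general. For $I>0$ there are infinite series. Brown and Kasprzyk~\cite[Theorem~1.3]{BK} show by computer that when $(n,I,c)=(4,1,1)$ the good types form $1597$ series and a finite sporadic list, and that the series come from Calabi--Yau threefolds.

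In this paper we prove a classification of this kind for all $n$, $I$ and $c$. The general statement is Theorem~\ref{thm!main}. Theorems~\ref{thm!one},~\ref{thm!hyp} and~\ref{thm!two} make it more explicit in index one, for hypersurfaces, and for fourfold hypersurfaces of index two. The proofs use no computer calculation. We bound the sporadic cases, but we do not list them.

\subsection{Series of any index and codimension}
A \emph{series} is a set of good types of the form $\{v+\lambda v'\mid\lambda\in\Z_{\ge0}\}$ with $v'\ne0$. A \emph{Calabi--Yau type} is a quasismooth type of index zero. We allow it to be degenerate or not well-formed, or to define the empty set.

One elementary case must be set aside. A hypersurface is \emph{split} if its degree is the sum of two of its weights, say $d=a_1+a_2$. Its equation can then be written as $x_1x_2=g(x_3,\dots,x_s)$, and it is quasismooth exactly when $g$ is. Here $a_3+\dots+a_s=I$, so $I\ge n$, while $a_1$ and $d$ can vary independently.

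Throughout the paper we write
\[
D=\max_j d_j\qquad\text{and}\qquad B=\bigl((s+c)!\bigr)^{2^s}.
\]

\begin{thm}[Series of any index]\label{thm!main}
Let $v$ be a good type of dimension $n\ge2$ and index $I\ge1$ that is not a split hypersurface. Suppose that $D>2B^2I$. Then, after reordering the weights,
\[
v=u+kw,\qquad w=(b_1,\dots,b_r,0,\dots,0;e_1,\dots,e_c),
\]
where $1\le r<s$, the number $k>BI$ is rational, and the following hold.
\begin{enumerate}
\item\label{main1} The vector $w$ is primitive and integral with entries at most $B$, and $(b_1,\dots,b_r;e_1,\dots,e_c)$ is a Calabi--Yau type.
\item\label{main2} The entries of $u$ lie in $[0,BI]$. The $c$ degrees of $u$ coincide with $c$ of its weights, and its other weights have sum $I$.
\item\label{main3} There is an integer $N\ge1$, depending only on $v+\Z w$, such that $v+\lambda Nw$ is a good type of index $I$ for every integer $\lambda\ge0$.
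\end{enumerate}
\end{thm}

\begin{cor}\label{cor!finite}
Fix $n\ge2$ and $I\ge1$. Apart from split hypersurfaces, the good types of dimension $n$ and index $I$, in all codimensions, form finitely many series and finitely many sporadic cases. Every sporadic case satisfies
\[
D\le 2\bigl((3n+1)!\bigr)^{2^{2n+2}}I.
\]
\end{cor}

When $I\ge2$, every good Calabi--Yau type $(b;e)$ of dimension $n-I$ occurs as a direction, because $(kb,1,\dots,1;ke)$, with $I$ weights equal to one, is good for all $k\ge1$. So each index $I\ge2$ has series of arbitrarily large codimension. Our value of $B$ is not optimal, but any valid value must be doubly exponential in $s$, by the Calabi--Yau hypersurfaces of Esser, Totaro and Wang~\cite{ETW}.

\subsection{Anticanonical complete intersections}
Index one is much more rigid. For $b=(b_1,\dots,b_m)$ we write $|b|=\sum b_i$.

\begin{thm}[Series of index one]\label{thm!one}
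Let $X$ have good type, dimension $n\ge3$ and index one, and suppose that $D>2B^2$. Then $c\le2$, and there are positive integers $k,b_1,\dots,b_n$, with $\gcd(b_1,\dots,b_n)=1$, such that $X$ is one of the following:
\begin{enumerate}
\item\label{one1}
$X_{2k|b|}\subset\P(k|b|-1,kb_1,\dots,kb_n,2)$, where $k$ is odd, $\P(b_1,\dots,b_n)$ is well-formed, and the type $(b;2|b|)$ is quasismooth;
\item\label{one2}
$X_{k|b|,k|b|}\subset\P(k|b|-1,kb_1,\dots,kb_n,1,1)$, where the type $(b;|b|,|b|)$ is quasismooth.
\end{enumerate}
Conversely, all of these are good, and in each dimension finitely many $b$ occur.
\end{thm}

In particular, each dimension has only finitely many anticanonical quasismooth complete intersection types of codimension three or more. The condition in~\eqref{one2} says that a general anticanonical pencil on $\P(b)$ has quasismooth base locus. For threefolds this leaves exactly three series:
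\begin{gather*}
X_{3k,3k}\subset\P(3k-1,k,k,k,1,1),\qquad
X_{4k,4k}\subset\P(4k-1,2k,k,k,1,1),\\
X_{6k,6k}\subset\P(6k-1,3k,2k,k,1,1).
\end{gather*}
The hypothesis $n\ge3$ is needed, as the surfaces $X_{2k,2k+1}\subset\P(2k-1,k,k,2,1)$ with $k\ge3$ odd show.

\subsection{Hypersurfaces of higher index}
For hypersurfaces, the weights that stay fixed along a series satisfy a sharp bound that does not involve the dimension.

\begin{thm}[Hypersurface series]\label{thm!hyp}
In Theorem~\ref{thm!main}, suppose that $c=1$, and write $d=d_1$ and $e=e_1$. Then
\[
I\le a_{r+1}+\dots+a_s\le2I
\qquad\text{and}\qquad
\sum_{i=1}^r\Bigl|a_i-\frac{b_i}{e}d\Bigr|\le\frac32I.
\]
\end{thm}

The series $(kb,1,\dots,1;ke)$ above attain the bound $I$. The bound $2I$ is attained by $X_{2kn}\subset\P(kn-I,k,\dots,k,2I)$, where $n\ge3$ is a multiple of $I$ and $k$ is large and prime to $2I$.

\begin{thm}[Index two fourfolds]\label{thm!two}
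Every good fourfold hypersurface of index two and degree $d>4B^2$ appears in Table~\ref{tab!two}.
\end{thm}

\begin{table}[ht]
\caption{The possible series of fourfold hypersurfaces of index two. The $b_i$ have no common factor and $k$ is a positive integer. In rows~1--5 the type $(b;d/k)$ is quasismooth.}\label{tab!two}
\centering
\begin{tabular}{clll}
\toprule
Row&Weights&$d$&Conditions\\
\midrule
1&$kb_1,kb_2,kb_3,kb_4,1,1$&$k|b|$&\\
2&$d/2-2,kb_1,kb_2,kb_3,kb_4,4$&$2k|b|$&\\
3&$d/3-1,kb_1,kb_2,kb_3,kb_4,3$&$3k|b|/2$&\\
4&$(d-3)/2,(d+3)/6,kb_1,kb_2,kb_3,3$&$3k|b|$&\\
5&$d/2-1,kb_1,kb_2,kb_3,2,1$&$2k|b|$&\\
6&$kb_1,kb_2,kb_3,1,1,1$&$k|b|+1$&$b=(1,1,1),(2,1,1),(3,2,1)$\\
7&$3k|b|-1,2k|b|-1,kb_1,kb_2,2,1$&$6k|b|-1$&$4\ge b_1\ge b_2$\\
8&$20k+2,8k+1,7k+1,5k+1,2,1$&$40k+6$&\\
9&$18k+4,11k+3,4k+1,3k+1,2,1$&$36k+10$&\\
\bottomrule
\end{tabular}
\end{table}

Brown and Kasprzyk~\cite[\S3.4]{BK} treat this case experimentally, discarding a candidate series when its first $100$ terms fail. Their groups of $95$, $2390$, $1585$, $48$ and $3$ series belong to rows~1,~2,~3,~5 and~6. The two examples they display from their group of $22$ belong to row~4. Rows~7--9 give eight further series with weights $2,1$, which is the number they found. We have not recounted the series within rows~1--5. They remark that the series seem to be governed by Calabi--Yau hypersurfaces of lower dimension, and Theorem~\ref{thm!main} proves this in every index.

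\subsection{The Johnson--Koll\'ar conjecture and earlier work}
Johnson and Koll\'ar~\cite{JK2} found the series in Theorem~\ref{thm!one}\eqref{one1} and conjectured that anticanonical hypersurfaces have no others. They verified this for threefolds, and it is verified for fourfolds in~\cite[Corollary~1.4]{BK}. It is the case $c=1$ of Theorem~\ref{thm!one}, so our results extend their picture to arbitrary index and codimension. For surfaces, the series were found in~\cite{JK,CS,Pae} for hypersurfaces, and by Kim--Park~\cite{KP} and Mayanskiy~\cite{May} in codimension two.

Our proofs study the variables of extreme slope with respect to two gradings. This idea comes from the proof of Calabi--Yau finiteness in~\cite[Theorem~4.1]{JK2} and its extension in~\cite{Chen}, where a Jacobian determinant is used much as in our Lemma~\ref{lem!pos}. We also use the quasismoothness criterion of Pizzato, Sano and Tasin~\cite{PST}, and the theorem of Chen, Chen and Chen~\cite[Theorem~1.3]{CCC} that a good type of positive index has $c\le n$.

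\subsection{A del Pezzo example}
The method can be seen in Series~4 of~\cite[Theorem~3.1]{BK}, namely
\[
X_{17+4\lambda}\subset\P(7+2\lambda,5+\lambda,4+\lambda,3),
\]
with coordinates $x_1,x_2,x_3,y$. For large $\lambda$, the monomials that are at most linear in $y$ are $x_1^2y$, $x_2^2x_1$ and $x_3^3x_2$. They are homogeneous for a second grading $w=(2,1,1,0;4)$, which comes from an elliptic curve. Subtracting multiples of $w$ from the type until a weight vanishes, we reach $u=(0,\frac32,\frac12,3;3)$. Quasismoothness at the first coordinate point forces the degree of $u$ to be one of its weights. The other weights are non-negative with sum $I=2$, so they are bounded.

\section{Large and small variables}\label{sec!method}
For a set $J$ of variables, $\C^J$ is the subspace on which all the other variables vanish. We write $M\in f$ if the monomial $M$ appears in $f$, and $|M|$ for its ordinary degree. For a nondegenerate type, every $M\in f_j$ has $|M|\ge2$.

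\subsection{Quasismoothness and well-formedness}
Let $R(J)$ be the set of equations that do not vanish on $\C^J$. A variable $z\notin J$ is \emph{tangent} for $f_j$ along $J$ if $zM\in f_j$ for some monomial $M$ in the variables of $J$. Consider the following condition.
\begin{enumerate}
\item[(Q)] Whenever $|R(J)|<|J|$, every nonempty set $E$ of equations outside $R(J)$ has in total at least $|J|-|R(J)|+|E|-1$ tangent variables along $J$.
\end{enumerate}
The next lemma is~\cite[Proposition~3.1]{PST}. We include a proof because we need one direction for degenerate types.

\begin{lem}\label{lem!qs}
A type satisfying \textup{(Q)} is quasismooth. The converse holds for nondegenerate types.
\end{lem}

\begin{proof}
Assume (Q), fix $J$ and write $R=R(J)$. By Bertini's theorem the equations in $R$ cut the open torus of $\C^J$ transversally. The result is a $\C^*$-invariant set of dimension $|J|-|R|$, which is empty if $|R|\ge|J|$. At a point of this set, a linear relation among the $df_j$ can involve only equations outside $R$. A given relation with support $E$ at a given point imposes one independent condition on the coefficients of those equations for each tangent variable. Up to scaling, the point and the relation vary in $|J|-|R|+|E|-2$ dimensions. So general equations admit no relation.

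Conversely, suppose that $E$ has $\tau$ tangent variables. The corresponding $|E|\times\tau$ block of the Jacobian vanishes at the origin. It has rank $|E|$ at every other point of a cone of dimension at least $|J|-|R|$. A nonempty locus defined by maximal minors has codimension at most $\tau-|E|+1$, which gives (Q).
\end{proof}

\begin{lem}[Matching]\label{lem!match}
Give the variables $z\in J$ positive real weights $\phi(z)$, and let $g_1,\dots,g_m$ be homogeneous polynomials on $\C^J$ whose common zero set is $\{0\}$. Then the variables $z$ can be matched with distinct polynomials $g_z$ from the list, and with monomials $M_z\in g_z$, so that every variable of $M_z$ has weight at least $\phi(z)$. In particular $\phi(g_z)\ge|M_z|\,\phi(z)$.
\end{lem}

\begin{proof}
Order the variables by decreasing weight. At least $i$ of the polynomials are nonzero on the span of the first $i$ variables, so we can choose the $g_z$ one after another.
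\end{proof}

For a prime $\ell$, put
\[
h_\ell=\#\{i\mid \ell\nmid a_i\}-\#\{j\mid\ell\nmid d_j\}.
\]
At a point of the affine cone fixed by the $\ell$th roots of unity, the Jacobian is block diagonal with respect to residues modulo $\ell$. So for quasismooth $X$ the fixed locus has codimension $h_\ell$ if it is nonempty, and it is nonempty if $h_\ell\le n$. Thus a quasismooth type of dimension $n\ge2$ is well-formed if and only if $h_\ell\ge2$ for every $\ell$.

\subsection{The direction of a series}
For the rest of \S\ref{sec!method}, $v$ satisfies the hypotheses of Theorem~\ref{thm!main}, and $a_1\ge\dots\ge a_s$. Every variable appears in some equation, so $a_1\le D$. Put $a_{s+1}=0$ and
\[
\Delta_i=(s+c)!\prod_{l\le i}\frac{D}{a_l}.
\]
Let $r\ge0$ be least such that $a_{r+1}<D/\Delta_r$. Then $r\ge1$ because $a_1\ge D/s$. For $i<r$ we have $\Delta_{i+1}\le\Delta_i^2$, so $\Delta_r\le B$.

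We call the first $r$ variables \emph{large} and the other $p=s-r$ \emph{small}. Let $F_j$ be the sum of the terms of $f_j$ that are at most linear in the small variables. Let $Y\subset\C^r$ be the locus where the small variables and all the $F_j$ vanish. The $dF_j$ are independent at every point of $Y\setminus\{0\}$, since they agree there with the $df_j$.

A \emph{grading} is a vector $\phi\in\R^{s+c}$, assigning a weight $\phi(z)$ to each variable and a degree $\phi(F_j)$ to each equation, such that every monomial of $F_j$ has degree $\phi(F_j)$. For example, $v$ is a grading. We write $\phi(J)=\sum_{z\in J}\phi(z)$ and $I(\phi)=\sum_z\phi(z)-\sum_j\phi(F_j)$.

We shall use three kinds of linear equation on $\R^{s+c}$: the homogeneity conditions, the condition $I(\phi)=0$, and the conditions $\phi(z)=0$. In a matrix of such equations, the entries in column $i\le r$ have absolute value at most $D/a_i$, and all others at most one. Hence
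\begin{equation}\label{eq!minors}
\text{every minor of such a matrix has absolute value at most }\Delta_r\le B.
\end{equation}

\begin{lem}\label{lem!w}
We have $Y\ne\{0\}$. There is a rational grading $w$ with $I(w)=0$ that vanishes on the small variables and is positive on the large variables and on every $F_j$.
\end{lem}

\begin{proof}
If $Y=\{0\}$, then Lemma~\ref{lem!match} gives $\sum d_j\ge2(a_1+\dots+a_r)$. This implies $I\le sa_{r+1}-D/2<0$, a contradiction. In particular no $F_j$ is zero.

Let $A$ be the matrix of the equations saying that $\phi$ is a grading of index zero that vanishes on the small variables. The entries of $Av$ lie in $[0,\eta]$, where $\eta=\max\{I,a_{r+1}\}<D/\Delta_r$. Choose a nonsingular square submatrix of $A$ of maximal size, and solve $A\xi=Av$ with $\xi$ supported on its columns. Cramer's rule gives $|\xi_i|\le\eta\Delta_ra_i/D<a_i$ for $i\le r$. So $w=v-\xi$ lies in $\ker A$ and is positive on the large variables. Every monomial of $F_j$ contains a large variable, so $w(F_j)>0$.
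\end{proof}

\subsection{Gradings with a zero weight}
Let $\phi$ be a grading, and let $P\in Y\setminus\{0\}$ be a point whose nonzero coordinates all have $\phi$-weight zero. Then $\partial F_j/\partial z$ vanishes at $P$ unless $\phi(z)=\phi(F_j)$. Choose a nonzero maximal minor of the Jacobian at $P$. Label its columns $z_1,\dots,z_c$ so that $\partial F_j/\partial z_j(P)\ne0$ for each $j$. Then
\begin{equation}\label{eq!local}
\phi(F_j)=\phi(z_j)\qquad\text{and}\qquad I(\phi)=\sum_{z\notin\{z_1,\dots,z_c\}}\phi(z).
\end{equation}

\begin{lem}\label{lem!pos}
Let $\phi\ne0$ be a grading with non-negative weights, and suppose that the set $Z$ of large variables of weight zero is nonempty. Then $Y\cap\C^Z\ne\{0\}$ and $I(\phi)>0$.
\end{lem}

\begin{proof}
Equations of positive degree vanish on $\C^Z$, and equations of degree zero involve only variables of weight zero. So the coordinate projection maps $Y$ to $Y\cap\C^Z$. Suppose that $Y\cap\C^Z=\{0\}$. Then some $F_j$ has degree zero, and all of its variables vanish on $Y$. Hence $dF_j=0$ on $Y$, a contradiction.

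Now~\eqref{eq!local} gives $I(\phi)\ge0$. Suppose that equality holds. Let $U$ be the set of variables of positive weight and $E$ the set of equations of positive degree. By~\eqref{eq!local} we have $|U|=|E|\ge1$. Along $\C^Z$, the rows $E$ of the Jacobian are supported in the columns $U$. So the determinant $\delta$ of this block, restricted to $\C^Z$, has no zero on $Y\cap\C^Z$ except the origin.

Thus $\delta$ and the equations outside $E$ have common zero set $\{0\}$ in $\C^Z$. Their $w$-degrees are positive, and have sum $w(Z)$ because $I(w)=0$. Apply Lemma~\ref{lem!match} with the weights $w$. Every one of these polynomials must be used, and every $M_z$ must be linear. No $F_j$ has a linear term, and every monomial of $\delta$ has ordinary degree at least $|E|$. Therefore $c=|E|=1$, and $zz'\in F_1$ for some $z\in Z$ and $z'\in U$. This says that $X$ is a split hypersurface, contrary to hypothesis.
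\end{proof}

\subsection{One-parameter series}
\begin{proof}[Proof of Theorem~\ref{thm!main}\eqref{main1} and~\eqref{main2}]
Suppose that $\ker A$ contained a vector not proportional to $w$. Some combination of the two would be nonzero and non-negative, with a large variable of weight zero. This contradicts Lemma~\ref{lem!pos}. So $\ker A$ is a line. We scale $w$ to be its primitive integral generator, whose entries are at most $B$ by~\eqref{eq!minors}.

Put $k=\min_{i\le r}a_i/b_i$ and $u=v-kw$. Then $u$ is non-negative, $I(u)=I$, and $u(x)=0$ for some large variable $x$. The non-negative gradings that vanish at $x$ form a pointed polyhedral cone. By~\eqref{eq!minors}, its extremal rays are spanned by integral vectors with entries at most $B$. By Lemma~\ref{lem!pos}, each of these has index at least one. So $u$ is a non-negative combination of them with coefficients of sum at most $I$, and its entries are at most $BI$. The rest of~\eqref{main2} is~\eqref{eq!local}. Since $2B^2I<D\le BI+kB$, we also have $k>BI$.

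If $r=s$, put $k'=\max_i a_i/b_i$. Then $k'w-v$ has non-negative weights, one of them zero, and has index $-I$. This contradicts Lemma~\ref{lem!pos}, so $r<s$.

It remains to check (Q) for $(b;e)$. Let $J$ be a set of large variables. Setting the small variables equal to one turns every monomial of $F_j$ into a monomial of $b$-degree $e_j$. So $R(J)$ can only grow on passing from $v$ to $(b;e)$, and it acquires every equation that had a small tangent variable. The other equations keep their tangent variables. Hence (Q) still holds.
\end{proof}

The \emph{slope} of a large variable or of an equation is the ratio of its values under $u$ and $w$. For $\theta\ge0$, let $h(\theta)$ be the number of variables on which $u-\theta w$ is nonzero, minus the number of equations on which it is nonzero.

\begin{lem}\label{lem!wf}
We have $h(\theta)\ge2$. In particular, for $\phi=u-\theta w$ the sum in~\eqref{eq!local} has at least two nonzero terms.
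\end{lem}

\begin{proof}
Only equations of slope $\theta$ can be nonzero on the stratum spanned by the variables of slope $\theta$. If $h(\theta)\le1$, this stratum therefore meets $X$ in dimension at least $n-1$. Its weights are integers of the form $(k+\theta)b_i$, with greatest common divisor at least $k>1$. So $X$ is not well-formed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm!main}\eqref{main3}]
Let $N$ be the product of the absolute values of the nonzero $2\times2$ minors of the matrix with rows $v$ and $w$. It depends only on $v+\Z w$. It is divisible by each small weight and by each nonzero entry of $w$. Put $\tilde v=v+\lambda Nw$.

\emph{Quasismoothness.} If $M\in f_j$, then $k(w(M)-e_j)=u(F_j)-u(M)\le BI<k$, so $w(M)\le e_j$. Consider the monomials $M\in f_j$ that verify (Q) for a set $J$. If $J$ consists of large variables, they lie in $F_j$ and so have the correct degree for $\tilde v$. If $J$ contains a small variable $y$, we multiply $M$ by $y^{\lambda N(e_j-w(M))/v(y)}$ to obtain the correct degree. Hence $\tilde v$ satisfies (Q).

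\emph{Nondegeneracy.} If $\tilde a_i=\tilde d_j$, then $(k+\lambda N)|b_i-e_j|\le BI$. So $b_i=e_j$ and $a_i=d_j$, which is false.

\emph{Well-formedness.} If a prime $\ell$ divides $N$, then $h_\ell$ is the same for $v$ and $\tilde v$. If $\ell$ divides no entry of $\tilde v$, then $h_\ell=n+1$. In the remaining case, any minor formed from two entries of $\tilde v$ divisible by $\ell$ must vanish. Moreover $\ell$ divides no small weight and no nonzero entry of $w$. So the entries divisible by $\ell$ are exactly those of one slope $\theta$, and $h_\ell=h(\theta)\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor!finite}]
We have $c\le n$, so $s\le2n+1$. Finitely many types have $D\le2B^2I$. For the others, $w$ and $v-\lfloor k\rfloor w$ are integral vectors with entries in $[0,B(I+1)]$, so they lie on finitely many lines. On each line, and in each residue class modulo $N$, the first such type starts a series that contains all the others.
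\end{proof}

\begin{rem}
The argument can be reversed when $k>B^2I+sN$. If $M\in f_j$ has $w(M)=e_j-t$ with $t\ge1$, then its small variables contribute at least $tk-B^2I>stN$ to its degree. So some small $y$ has exponent greater than $tN/v(y)$, and we may divide by that power of $y$. It follows as above that $v-Nw$ is good. Thus the first member of each series is also bounded explicitly, and the classification for given $n$ and $I$ is a finite calculation.
\end{rem}

\section{Classifications of series}
We keep the notation of \S\ref{sec!method}.

\subsection{Complete intersections of index one}
We prove Theorem~\ref{thm!one} in Steps~1--7 below. Since $I=1<n$, the variety $X$ is not a split hypersurface.

\subsubsection*{Step 1: the variable of least slope}
Let $Z$ be the set of variables with $u=0$, and put $Y_Z=Y\cap\C^Z$. Apply~\eqref{eq!local} to $u$ at any point of $Y_Z\setminus\{0\}$, with any nonzero minor. The terms of the sum are non-negative, at least two are nonzero, and their total is one. Small weights are positive integers, so every small variable is among the $z_j$.

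Fix a small variable $y$. Deleting its column lowers the rank of the Jacobian, so $dy=\sum\lambda_j\,dF_j$ on $Y_Z\setminus\{0\}$ for unique regular functions $\lambda_j$. The function $\lambda_j$ has negative $w$-degree $-e_j$, so it vanishes on any component of dimension at least two. Hence $\dim Y_Z=1$.

Suppose that $u(F_j)=0$ for some $j$. Then $F_j$ involves only the variables of $Z$, so $dF_j=0$ wherever they all vanish. The fibre of $Y\to Y_Z$ over the origin is therefore $\{0\}$, and $\dim Y\le1$. On the other hand $z_j$ is not small, so $p\le c-1\le n-1$ and $\dim Y\ge r-c=n+1-p\ge2$. This is a contradiction.

So $Y_Z=\C^Z$, and $Z$ consists of a single variable $x$. We have
\[
x^{m_j}z_j\in F_j\qquad\text{with }m_j\ge1\text{ and }z_j\ne x.
\]
Let $T$ be the set of the $n$ variables other than $x,z_1,\dots,z_c$. They are all large. For a grading $\eps=u-\theta w$, put $\mu=-\eps(x)=\theta w(x)$. Computing $I(w)$ and $I(\eps)$ gives
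\begin{equation}\label{eq!T}
w(T)=\Bigl(\sum m_j-1\Bigr)w(x)\qquad\text{and}\qquad I=\eps(T)+\Bigl(\sum m_j-1\Bigr)\mu.
\end{equation}
We number the equations so that $z_1=y$ is a small variable of least weight, and we call this weight $\beta$.

\subsubsection*{Step 2: a lower bound for the index}
Call one of the equations $G$ a \emph{pivot} if $u(G)\le\beta$, and $u(G)\le u(F_j)$ whenever the slope of $F_j$ is at least that of $G$. Let $G$ be a pivot and take $\theta$ to be its slope, so that $\eps(G)=0$ and $\mu>0$. Let $J$ be the set of variables other than $x$ with $\eps<0$.

On $\C^J$, the $F_j$ and the partial derivatives of $G$ have common zero set $\{0\}$. Apply Lemma~\ref{lem!match} with the weights $-\eps$, noting that $u>0$ on $J$. The variables $t\in J$ are matched injectively, each with one of the following:
\begin{itemize}
\item an equation $F_j$ with $\eps(F_j)\le2\eps(t)<0$;
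\item a variable $z$ with $zM_t\in G$, so that $\eps(z)\ge|M_t|\,|\eps(t)|$ and $u(z)<u(G)$.
\end{itemize}
If $z_j$ is small or $\eps(F_j)\ge0$, then $u(z_j)=u(F_j)\ge u(G)$, so $z_j$ is not used in the matching. Cancel the matched terms in $I=\sum\eps(z)-\sum\eps(F_j)$, and use $\eps(z_j)-\eps(F_j)=m_j\mu$. We obtain
\begin{equation}\label{eq!pivot}
I\ge-\mu+\sum_j\gamma_j,\qquad
\gamma_j=\begin{cases}
m_j\mu,&\text{if }\eps(F_j)\ge0;\\
\frac12|\eps(F_j)|+u(z_j),&\text{if }\eps(F_j)<0\text{ and }z_j\text{ is small};\\
\frac12|\eps(F_j)|,&\text{otherwise.}
\end{cases}
\end{equation}
All the $\gamma_j$ are positive.

Among the equations whose slope is at least that of $F_1$, choose $G$ with $u(G)$ least. This is a pivot. We have $\eps(F_1)\le0$ and $\gamma_1\ge\beta$, with $\gamma_1=\beta$ exactly when $\eps(F_1)=0$. There are two cases.
\begin{enumerate}
\item[(A)] Some $j\ne1$ has $\eps(F_j)\ge0$. Then $\gamma_j\ge\mu$, so~\eqref{eq!pivot} forces $c=2$, $\beta=1$, $m_2=1$ and $\eps(F_1)=0$.
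\item[(B)] Every $j\ne1$ has $\eps(F_j)<0$. Then $G=F_1$, $\mu=\beta/m_1$, and
\begin{equation}\label{eq!B}
1\ge\beta\Bigl(1-\frac1{m_1}\Bigr)+\sum_{j\ne1}\gamma_j.
\end{equation}
A second small variable would give some $\gamma_j>1$, so $p=1$.
\end{enumerate}

We record one consequence of $n\ge3$. Suppose that the pivot is $F_1$, that $J\subset T$, and that $w(T)\le w(F_1)$. Then no product of two distinct variables of $T$ appears in $F_1$. Hence
\begin{equation}\label{eq!gain}
\eps(t')\ge2|\eps(t)|\qquad\text{whenever $t\in J$ is matched with $t'\in T$.}
\end{equation}

\subsubsection*{Step 3: if $p=1$ then $\beta\ge2$}
Let $\Theta$ be the greatest slope of a large variable, and let $K$ be the set of variables of slope $\Theta$. Put $Y_K=Y\cap\C^K$ and $\alpha=\Theta w-u$. The grading $\alpha$ is non-negative on the large variables and vanishes exactly on $K$. So projection maps $Y$ to $Y_K$.

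Suppose that $Y_K=\{0\}$. Then some $F_j$ has $\alpha(F_j)=0$, and the variables of $K$ vanish on $Y$. The restriction of $F_j$ to $y=0$ involves only these variables, so $dF_j=(\partial F_j/\partial y)\,dy$ along $Y$. Since $\dim Y\ge n$, this vanishes at some nonzero point, a contradiction.

Hence $Y_K\ne\{0\}$, and we can apply~\eqref{eq!local} to $-\alpha$. The only term that can be positive is $-\alpha(y)=\beta$. By Lemma~\ref{lem!wf} some other term is nonzero. Therefore $1<\beta$.

\subsubsection*{Step 4: the two constructions}
In case (A) we have $p=2$ by Step~3. Thus $z_2$ is small, $u(F_2)\ge1=u(F_1)$, and we may take $F_1$ as the pivot without changing $\theta$. Here $\mu=1/m_1$, and~\eqref{eq!T} gives $w(T)=w(F_1)$ and $\eps(T)=0$. Every variable of $J$ lies in $T$ and is matched into $T$, so~\eqref{eq!gain} shows that $\eps$ vanishes on $T$.

We have $\eps(F_2)=v(z_2)-\mu$. If this is positive, then along $\C^T$ the equation $F_2$ vanishes and $dF_2=(\partial F_2/\partial y)\,dy$. But $F_1$ and $\partial F_2/\partial y$ have a common zero in $\C^T\setminus\{0\}$, since $n\ge3$. So $\eps(F_2)=0$ and $v(z_2)=1/m_1$. This gives $m_1=v(z_2)=1$ and $\eps(x)=-1$. As $v-\eps$ is a multiple of $w$, the weights and degrees are those of Theorem~\ref{thm!one}\eqref{one2}.

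In case (B) with $c=1$, we have $m_1\ge2$ by~\eqref{eq!T}. Then Step~3 and~\eqref{eq!B} give $\beta=m_1=2$. Now $\mu=1$, $w(T)=w(F_1)/2$ and $\eps(T)=0$. Again $\eps$ vanishes on $T$, and the weights and degree are those of Theorem~\ref{thm!one}\eqref{one1}.

\subsubsection*{Step 5: case (B) with $c\ge2$}
We show in this step and the next that this case does not occur. By Step~3 and~\eqref{eq!B} we have $m_1=1$, so $w(F_1)=w(x)$. For $j\ne1$,
\[
\alpha(F_1)=\alpha(x)-\beta<\alpha(x)\le m_j\alpha(x)+\alpha(z_j)=\alpha(F_j).
\]
Let $\alpha_0=\max_j\alpha(F_j)\ge\alpha(x)>0$. By~\eqref{eq!local} at a point of $Y_K$, some variable has $\alpha$-weight $\alpha_0$. Let $t$ be any such variable; it is large. No power of $t$ appears in any $F_j$, so the $t$-axis lies in $Y$. Hence $t$ divides a monomial of $F_1$, and $w(t)\le w(x)$. This gives $\alpha(t)=\Theta w(t)-u(t)\le\alpha(x)$, with equality only if $t=x$.

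So $\alpha_0=\alpha(x)$, and $x$ is the only variable of this weight. For each $j\ne1$ it follows that $m_j=1$, that $z_j\in K$, and that $dF_j=(\partial F_j/\partial x)\,dx$ along $Y_K$. Therefore $c=2$. Also $\dim Y_K=1$, because $\partial F_2/\partial x$ has no zero on $Y_K\setminus\{0\}$. Since $F_2$ vanishes on $\C^K$, we get $|K|\le2$.

\subsubsection*{Step 6: the contradiction}
Write $z=z_2$, so that $xy\in F_1$ and $xz\in F_2$. In this step only, divide $u$ by $\beta$ and divide $w$ by $w(x)$. The relations~\eqref{eq!T},~\eqref{eq!pivot} and~\eqref{eq!gain} remain valid, now with $I\le\frac12$. The pivot $F_1$ has slope one, so $\eps=u-w$. Put $\rho=\eps(z)$. Then
\[
w(T)=w(F_1)=1,\qquad w(F_2)=1+w(z),\qquad \eps(F_2)=\rho-1<0,\qquad I=1+\eps(T).
\]

Suppose that $\rho\le0$. Since $z\in K$, no large variable has $\eps>0$, and those with $\eps=0$ lie in $K$. Variables of $J$ can be matched only with $F_2$, so $|J|\le1$. Then $n+2=r\le1+|J|+|K|\le4$, which is false. So $0<\rho<1$. Now $J\subset T$, and each variable of $J$ is matched with $F_2$, with $z$, or with a variable of $T$.

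\emph{Suppose that $F_1$ has no monomial $zt$ with $t\in T$.} A variable matched with $F_2$ has $|\eps|\le(1-\rho)/2$, and a variable matched with $z$ has $|\eps|\le\rho/2$. So $I\ge\frac12$, and equality must hold. By~\eqref{eq!gain} this forces $J=\{t_1,t_2\}$, matched with $F_2$ and $z$ respectively, where
\[
\eps(t_1)=-(1-\rho)/2\qquad\text{and}\qquad\eps(t_2)=-\rho/2.
\]
The $z$-axis lies in $Y$ because $\rho>0$. So $z^mt\in F_1$ for some variable $t$, and $\eps(t)=-m\rho$. We have $t\ne x$ since $w(x)=w(F_1)$. Hence $t=t_1$ and $m\ge2$, so $|\eps(t_1)|>\rho$. The monomials of the matching must then be $t_1^2\in F_2$ and $zt_2^2\in F_1$. They give $w(t_1)+w(t_2)=1=w(T)$, contradicting $n\ge3$.

\emph{Suppose that $zt\in F_1$ for some $t\in T$.} Then $\eps(t)=-\rho$, and $T'=T\setminus\{t\}$ has $w(T')=w(z)$. Since $|T'|\ge2$, each variable of $T'$ has $w$-weight less than $w(z)$. On $\C^J$ the equation $\partial F_1/\partial z=0$ expresses $t$ in terms of the other variables. Substitute for $t$, and apply Lemma~\ref{lem!match} on $\C^{J\setminus\{t\}}$ to $F_2$ and the remaining partial derivatives of $F_1$. Each variable of $J\setminus\{t\}$ is now matched with $F_2$ or with a variable of $T'$.

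A monomial of the restricted $F_2$ has ordinary degree greater than $(1+w(z))/w(z)$. Put $\kappa=(1-\rho)/(1+w(z))$. A variable matched with $F_2$ then has $|\eps|<\kappa w(z)$, and so
\[
I=1-\rho+\eps(T')>1-\rho-\kappa w(z)=\kappa.
\]
On the other hand $u(F_2)=u(z)<u(F_1)$, so $F_2$ is also a pivot. Its slope is $1-\kappa$, and~\eqref{eq!pivot} for this pivot reads $I\ge1-\kappa$. Adding the two bounds gives $I>\frac12$, a contradiction.

\subsubsection*{Step 7: the conditions on $b$ and $k$}
We now use $b$ and $k$ as in the statement of Theorem~\ref{thm!one}. In both cases of Step~4, $\eps$ vanishes on the equations and on $T$, and on no other variable. So along $\C^T$ the $dF_j$ involve only the variables of $T$. Thus $(b;2|b|)$, respectively $(b;|b|,|b|)$, is quasismooth.

In~\eqref{one1}, $k$ is odd, since otherwise $h_2=1$. Suppose that a prime $\ell$ divides every $b_i$ except $b_1$. If $\ell=2$ then again $h_2=1$. If $\ell$ is odd, every form of degree $2|b|$ is divisible by the square of the first variable, and so is not quasismooth. Hence $\P(b)$ is well-formed.

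Conversely, assume the conditions in~\eqref{one1}. As in~\cite{JK2}, the polynomial $x^2y+y^{k|b|}+g$ has an isolated singularity, where $g$ is a general form of degree $2|b|$ on $\P(b)$. If $\ell\mid k$ then $h_\ell=2$. If $\ell\nmid k$, then two of the $kb_i$ are prime to $\ell$, and either $\ell=2$ divides the degree or the weight $2$ is also prime to $\ell$. So $h_\ell\ge2$.

Assume the condition in~\eqref{one2}. The set $R(J)$ is either empty or consists of both equations, and the latter holds if $J$ contains a small variable. For $J\subset T$, condition (Q) holds by hypothesis. Adding $x$ to a subset of $T$ supplies the two small variables as tangent variables, so (Q) holds for all $J$. For any prime $\ell$, at least two of the $b_i$ are prime to $\ell$, since otherwise one variable would divide every form of degree $|b|$. With the two weights equal to one, this gives $h_\ell\ge2$.

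Both types are nondegenerate. Each admissible $b$ gives a line containing infinitely many good types, so finitely many $b$ occur by Corollary~\ref{cor!finite}. This completes the proof of Theorem~\ref{thm!one}.\qed

\subsection{Hypersurfaces of any index}
Let $c=1$ and $F=F_1$. Put $q=w/e$ and $\eps=v-dq$, so that $q(F)=1$ and $\eps(F)=0$. For the large variables $x_i$ we write $q_i$ and $\eps_i$; note that $\sum q_i=1$.

If $\eps$ has the same nonzero sign on every member of a set $J$ of large variables, then $F$ vanishes on $\C^J$. So $J$ has at least $|J|$ tangent variables, all of the opposite sign. Each tangent monomial $zM$ has $|M|\ge2$, because $X$ is not split. In particular $q_i\le\frac12$ whenever $\eps_i\ne0$.

Let $\psi_1\ge\psi_2\ge\cdots$ be the positive values of $\eps$ on the variables, and let $\chi_1\ge\chi_2\ge\cdots$ be those on the large variables. Let $\phi_1\ge\phi_2\ge\cdots$ be the absolute values of the negative ones. Extend each list by zeros. Applying Lemma~\ref{lem!match} to the negative variables, and then to the positive large variables, gives
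\begin{equation}\label{eq!inter}
\psi_i\ge2\phi_i\qquad\text{and}\qquad\phi_i\ge2\chi_i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm!hyp}]
We have $I=\sum\psi_i-\sum\phi_i$. By~\eqref{eq!inter}, it follows that $\sum\psi_i\le2I$, $\sum\phi_i\le I$ and $\sum\chi_i\le I/2$. The sum of the small weights is $\sum\psi_i-\sum\chi_i$, which lies between $I$ and $2I$.
\end{proof}

\begin{lem}\label{lem!chain}
Suppose that there is a single small variable, of weight $\beta$. Then the variables with $\eps\ne0$ can be listed as $x_0,\dots,x_l$, with $x_0$ small, so that $x_i^{m_i}x_{i-1}\in F$ for some $m_i\ge2$. Hence
\[
\frac I\beta=1-\frac1{m_1}+\frac1{m_1m_2}-\dots+\frac{(-1)^l}{m_1\cdots m_l}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq!inter} we have $\psi_1=\beta$ and $\psi_{i+1}=\chi_i$, so $\beta\ge2\phi_1\ge4\chi_1\ge8\phi_2\ge\cdots$. List the variables in this order. The signs alternate and the absolute values strictly decrease. The set of large variables among $x_i,x_{i-2},\dots$ has its tangent variables among $x_{i-1},x_{i-3},\dots$, and by counting it needs all of them. In a tangent monomial $x_{i-1}M$ we have $|\eps(M)|=|\eps(x_{i-1})|$, so $M$ is a power of $x_i$.
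\end{proof}

\subsection{Fourfold hypersurfaces of index two}
We prove Theorem~\ref{thm!two}. Here $s=6$, $X$ is not split, and the small weights have sum $2$, $3$ or $4$. As in Step~7, the restriction of $F$ to the variables with $\eps=0$ is quasismooth. This gives the condition on $(b;d/k)$ in Table~\ref{tab!two}.

\subsubsection*{One small weight}
We use Lemma~\ref{lem!chain}. If $\beta=2$ then $l=0$, which contradicts Lemma~\ref{lem!wf}. Otherwise $1-2/\beta=(1-\xi)/m_1$, where $\xi=1/m_2-1/(m_2m_3)+\cdots$ lies in $[0,\frac12]$ and vanishes only if $l=1$. For $\beta=4$ this gives $l=1$ and $m_1=2$, which is row~2. For $\beta=3$ it gives, by induction, $(m_1,\dots,m_l)=(2,\dots,2,3)$. If $l\ge3$ then $q_1+q_2+q_3\ge\frac12+\frac14+\frac14$, which is impossible as $r=5$. The cases $l=1,2$ are rows~3 and~4.

\subsubsection*{Small weights $1,1$}
Here $\sum\phi_i=\sum\chi_i$, so both sums vanish by~\eqref{eq!inter}. This is row~1.

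\subsubsection*{Several small weights with sum four}
Here $\chi_1=0$ and $\psi_i=2\phi_i$ for all $i$. There are exactly $p$ negative variables, so $r\ge p$ and hence $r\ge3$. Equality in the matching shows that each small $y$ has a tangent monomial $yM$, where $M$ is quadratic in variables with $\eps=-v(y)/2$. These variables have $q=\frac12$. Since $r\ge3$, only one variable has $q=\frac12$, so the small weights are all equal. But then every negative variable has a tangent monomial $x_i^2y$. So $p\ge2$ variables have $q=\frac12$, a contradiction.

\subsubsection*{Small weights $1,1,1$}
Here $r=3$, $\phi_1\le\frac12$ and $\sum\phi_i-\sum\chi_i=1$. If at most two variables were negative, we would have $\phi_1=\phi_2=\frac12$ and $\chi_1=0$. Both would then have $q=\frac12$, which is impossible. So all three large variables are negative, and each has a tangent variable of weight one. Thus $a_i=q_i(d-1)$. The primitive Calabi--Yau hypersurface types with three weights are the three familiar elliptic curves, so this is row~6.

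\subsubsection*{Small weights $2,1$}
Let $y$ and $y'$ have weights $2$ and $1$. By~\eqref{eq!inter} we have $\psi_1=2$, $\psi_2=1$ and $\psi_{i+2}=\chi_i$. Hence
\[
1=\sum\phi_i-\sum\chi_i\le\phi_1+\phi_2,\qquad\phi_2\le\tfrac12.
\]
Let $\eps_1=-\phi_1$. A tangent variable of $x_1$ must be small, so $\phi_1$ is $\frac12$, $\frac23$ or $1$. In the first two cases let $\eps_2=-\phi_2\le-\frac13$. Then $\chi_1<2\phi_2$, so both $y$ and $y'$ are tangent along $\{x_1,x_2\}$.

\emph{Suppose that $\phi_1=\frac12$.} Then $\phi_2=\frac12$, and for $i=1,2$ either $x_i^2y'\in F$ or $x_i^4y\in F$. If the same alternative held for both, then $q_1=q_2$ and only one small variable would be tangent. So both alternatives occur, and $d$ is both odd and even.

\emph{Suppose that $\phi_1=\frac23$.} Then $x_1^3y\in F$, and one of $x_2^2y'$, $x_2^3y'$ and $x_1x_2y'$ lies in $F$. The second is excluded by $d\equiv2\pmod3$, and the third by $q_1+q_2<1$. So $x_2^2y'\in F$, and
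\[
q_3+q_4=\eps_3+\eps_4=\tfrac16.
\]
We may assume that $\eps_3\ge|\eps_4|$. Then $x_3$ has tangent variable $x_1$ or $x_2$, and either choice gives $\eps_3=q_3$. Hence $\eps_4=q_4>0$, and $x_4$ also has tangent variable $x_1$ or $x_2$. Write $(a_3,a_4)=k(b_1,b_2)$ with $b_1,b_2$ coprime. Then $d+1=6k|b|$. Each $b_i$ divides $4|b|$ or $3|b|$, and so divides $4$ or $3$. This is row~7.

\emph{Suppose that $\phi_1=1$.} Then $x_1^2y\in F$, the degree $d$ is even, and
\begin{equation}\label{eq!three}
q_2+q_3+q_4=\tfrac12,\qquad\eps_2+\eps_3+\eps_4=0.
\end{equation}
If $\eps_2=\eps_3=\eps_4=0$ we have row~5, so assume otherwise. Along a set of negative variables, a tangent monomial divisible by $x_1$ must have tangent variable $y$. By considering $J\cup\{x_1\}$, we see that each set $J\subset\{x_2,x_3,x_4\}$ of negative variables has $|J|$ tangent variables other than $y$.

If one of the three values is zero, then after renumbering $x_2^my'$ and $x_3^mx_1$ lie in $F$ for some $m$. So $m$ divides both $d-1$ and $d+2$, and $m=3$. Then $q_2+q_3=\frac12$, contradicting~\eqref{eq!three}.

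So two of the three variables have the same sign, and the third, $x'$, has $|\eps|$ equal to the sum of theirs. Then $x'$ has as a tangent variable whichever of $y'$ and $x_1$ has the opposite sign. The other of $y'$ and $x_1$, and $x'$ itself, must both be tangent along the pair. In a tangent monomial $x'M$, the factor $M$ is not the product of the pair, by~\eqref{eq!three}. Comparing values of $\eps$, it is therefore a power of one of them, which we call $x_4$.

Suppose that the other member of the pair also had tangent variable $x'$. Then both members would have the same ratio $|\eps_i|/q_i$. If $x'$ is positive this ratio has the form $2/(2m-1)$, whereas $y'$ can be tangent only if it is $1$. If $x'$ is negative it has the form $1/(m-1)$, whereas $x_1$ can be tangent only if it is $2$. Both are impossible.

After renumbering, $F$ therefore contains $x_2^my'$ and $x_3^{m'}x_1$, together with either $x_4^{m''}x_3$ or $x_4^{m''}x_2$. Since $d$ is even, $m$ is odd. In the first case~\eqref{eq!three} becomes
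\[
m'=m\Bigl(1-\frac1{m''}\Bigr),\qquad(m-3)(m''-2)=6.
\]
The solutions are $(m,m',m'')=(5,4,5)$ and $(9,6,3)$. Integrality of the weights gives $d\equiv6\pmod{40}$ and $d\equiv10\pmod{36}$ respectively, and these are rows~8 and~9. In the second case we get the same equations with $m$ and $m'$ exchanged. Then $m$ is even, so this case does not occur. This completes the proof of Theorem~\ref{thm!two}.\qed

\end{document}
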